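\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ev}[2]{\langle #1\mid #2\rangle}
\newcommand{\Val}{\mathcal V_0}
\newcommand{\ret}{\mathsf{return}\ }
\newcommand{\tto}{\ \mathsf{to}\ }
\newcommand{\cut}{{\upharpoonright}}
\newcommand{\obs}{\trianglelefteq}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbb A}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\tg}[1]{\lceil #1\rceil}
\DeclareMathOperator{\tr}{tr}

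\begin{document}
\title{Effectful Applicative Bisimilarity without Relators:\\
Always Sound, Not Always a Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applicative bisimilarity is known to be sound for a call-by-value $\lambda$-calculus with algebraic effects when the underlying monad has a suitable relator. We prove that it is sound for every continuous monad. The proof replaces Howe's method by finite truncations of values, and it yields a coinduction principle that is fully abstract for every algebraic effect. The result covers quantum store, for which we show that no suitable relator exists. We then construct a finite effect whose applicative bisimilarity, although sound, is not a congruence.
\end{abstract}

\section{Introduction}

Two programs are contextually equivalent when no context can tell them apart. This definition is hard to use directly, and Abramsky's applicative bisimilarity~\cite{Abr} is one of the main substitutes for it. Functions are applied to the same arguments, and the results are compared coinductively. The method is useful only if it is \emph{sound}, that is, if bisimilar programs are contextually equivalent. Soundness is normally obtained from a congruence theorem, proved by Howe's method~\cite{Howe}.

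Dal Lago, Gavazzo and Levy~\cite{DGL} made this argument generic in the effect. They interpret a call-by-value calculus in a monad $T$ with a complete partial order, and assume a \emph{relator}, which lifts relations along $T$ subject to several axioms. Under those axioms similarity is a precongruence and bisimilarity is sound. One of their motivating questions is where the limits of the correctness of applicative bisimilarity lie. Later abstract accounts rely on hypotheses of the same kind, such as decomposable modalities~\cite{SV} or relation liftings~\cite{Gav,UTGMS}.

The definition of bisimilarity, however, needs no relator. Two computations can be compared by asking that they become equal once bisimilar results are identified, and this makes sense in any monad. Is the resulting relation always sound? Is it always a congruence?

We answer both questions. Applicative bisimilarity is sound for every continuous monad with algebraic operations (Corollary~\ref{cor:sound}). This follows from a coinductive characterisation of the contextual preorder which holds for all such effects (Theorem~\ref{thm:main}). The gain in generality includes a standard effect. For a single qubit, every relator in the sense of~\cite{DGL} confuses different probabilities of termination (Proposition~\ref{prop:norel}), and yet bisimilarity for quantum store is sound and is even a congruence (Theorem~\ref{thm:quantum}). On the other hand, there is a finite effect with bisimilar values $V,W$ and a function $F$ such that $FV$ and $FW$ are not bisimilar (Theorem~\ref{thm:counter}). Soundness and congruence are therefore different properties, and the general soundness theorem cannot be reached by proving that bisimilarity is a congruence.

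\section{On Interpolation and Howe's Method}

We first explain what a relator is used for, and how it can be avoided.

Suppose that two computations $u$ and $v$ have the same overall effect and that all their results are bisimilar. In the sequencing case of Howe's proof one meets two different continuations $f$ and $g$, with $f(x)\sqsubseteq g(y)$ for all results $x$ of $u$ and $y$ of $v$. One must conclude that $u\bind f\sqsubseteq v\bind g$. For probabilities this is easy. Some constant $e$ lies above every $f(x)$ and below every $g(y)$, so
\[
u\bind f\ \sqsubseteq\ u\bind e\ =\ v\bind e\ \sqsubseteq\ v\bind g .
\]
The axioms of relators force this conclusion whether or not such an interpolant exists. Positive operators on a qubit need not have interpolants, and for them the conclusion is false.

Our proof uses the \emph{same} continuation on the two sides of each bisimulation step. Let $V\cut n$ behave like $V$, except that it diverges once calls to $V$, to its results, to their results, and so on, go beyond depth $n$. Suppose that bisimilar values have contextually equivalent truncations at depth $n$. Then a continuation which first truncates its input at depth $n$ cannot separate bisimilar values. This is all that is needed to pass to depth $n+1$. Finally, a value is the limit of its truncations.

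The last step works because contextual observations are monotone and continuous. The observation ``the result lies in this bisimilarity class'' need be neither. The counterexample to congruence exploits this difference.

\section{Monads and the Calculus: Some Preliminaries}

We use the calculus and the monadic semantics of~\cite{DGL}.

\begin{definition}\label{def:effect}
An \emph{effect} is a monad $(T,\eta,\bind)$ on sets together with a signature $\Sigma$ of operations of finite arity, such that:
\begin{itemize}
\item each $TX$ is an $\omega$-complete partial order with a least element $\bot$;
\item $\bind$ is continuous in both arguments, and $\bot\bind f=\bot$;
\item each $\sigma\in\Sigma$ of arity $r$ is interpreted by maps $(TX)^r\to TX$ that are \emph{algebraic}:
\[\sigma(u_1,\dots,u_r)\bind f=\sigma(u_1\bind f,\dots,u_r\bind f).\]
\end{itemize}
\end{definition}

Algebraicity gives
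\begin{equation}\label{eq:generic}
\sigma(u_1,\dots,u_r)=\sigma(\eta(1),\dots,\eta(r))\bind(i\mapsto u_i),
\end{equation}
so operations are continuous. Strictness and algebraicity are not formally required in~\cite{DGL}, but all the examples there satisfy them.

Terms and values are given by
\[
M,N::=\ret V\mid VW\mid M\tto x.N\mid\sigma(M_1,\dots,M_r),\qquad V,W::=x\mid\lambda x.M .
\]
We write $\Val$ for the set of closed values and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$. If $z$ is the only variable that may be free in $M$, then $M[V]$ abbreviates $M[z:=V]$. A closed term has approximants $M^{(n)}\in T\Val$, with $M^{(0)}=\bot$ and
\begin{align*}
(\ret V)^{(n+1)}&=\eta(V), &
(M\tto x.N)^{(n+1)}&=M^{(n)}\bind\big(Y\mapsto N[x:=Y]^{(n)}\big),\\
((\lambda x.M)V)^{(n+1)}&=M[x:=V]^{(n)}, &
\sigma(M_1,\dots,M_r)^{(n+1)}&=\sigma(M_1^{(n)},\dots,M_r^{(n)}).
\end{align*}
They form a chain, whose least upper bound is the evaluation $\sem M$.

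For $k:\Val\to T1$, put $\ev Mk=\sem M\bind k$ and $\ev Mk_n=M^{(n)}\bind k$. Then $\ev Mk_0=\bot$, $\ev Mk=\bigsqcup_n\ev Mk_n$, and
\begin{equation}\label{eq:ev}
\begin{aligned}
\ev{\ret V}k_{n+1}&=k(V),\\
\ev{(\lambda x.M)V}k_{n+1}&=\ev{M[x:=V]}k_n,\\
\ev{M\tto x.N}k_{n+1}&=\ev M{Y\mapsto\ev{N[x:=Y]}k_n}_n,\\
\ev{\sigma(M_1,\dots,M_r)}k_{n+1}&=\sigma(\ev{M_1}k_n,\dots,\ev{M_r}k_n).
\end{aligned}
\end{equation}
By continuity, the same equations hold without indices.

\section{Bisimilarity, Contextual Preorder and Tests}

A relation on closed terms and values is extended to open ones by quantifying over closing substitutions. A relation on open terms and values is \emph{compatible} if it relates each variable to itself and is preserved by all constructors. A \emph{precongruence} is a compatible preorder, and a \emph{congruence} is a compatible equivalence.

\begin{definition}\label{def:bisim}
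An equivalence $R$ on $\Val$, with quotient map $q_R$, is an \emph{applicative bisimulation} if $V\mathrel RW$ implies
\[Tq_R\sem{VU}=Tq_R\sem{WU}\qquad\text{for all }U\in\Val .\]
The equivalence generated by all bisimulations is again one. We call it \emph{applicative bisimilarity} and write it $\sim$. For closed terms, $M\sim N$ means $Tq_\sim\sem M=Tq_\sim\sem N$.
\end{definition}

For comparison, we recall the notions of~\cite{DGL}. A \emph{relator} $\Gamma$ maps relations $R\subseteq X\times Y$ monotonically to relations $\Gamma R\subseteq TX\times TY$. It satisfies
\[
{=_{TX}}\subseteq\Gamma(=_X),\qquad \Gamma S\circ\Gamma R\subseteq\Gamma(S\circ R),\qquad
\Gamma((f\times g)^{-1}R)=(Tf\times Tg)^{-1}\Gamma R .
\]
Moreover, $x\mathrel Ry$ implies $\eta(x)\mathrel{\Gamma R}\eta(y)$, and the following \emph{bind law} holds: if $u\mathrel{\Gamma R}v$, and $f(x)\mathrel{\Gamma S}g(y)$ whenever $x\mathrel Ry$, then $(u\bind f)\mathrel{\Gamma S}(v\bind g)$. The relator is \emph{inductive} if each set $\{u\mid u\mathrel{\Gamma R}v\}$ contains $\bot$ and is closed under least upper bounds of chains. A relation $R$ on $\Val$ is a \emph{$\Gamma$-simulation} if $V\mathrel RW$ implies $\sem{VU}\mathrel{\Gamma R}\sem{WU}$ for all $U$.

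\begin{remark}
If each $\Gamma(=_X)$ is antisymmetric, the bisimilarity of~\cite{DGL} is that of Definition~\ref{def:bisim}. Indeed, the former is an equivalence. For an equivalence $R=(q_R\times q_R)^{-1}(=)$, the inverse image law shows that the intersection of $\Gamma R$ with its converse is the kernel of $Tq_R$.
\end{remark}

We allow any reasonable way of comparing the outcomes of complete programs.

\begin{definition}
An \emph{observation order} is a preorder $\obs$ on $T1$ such that:
\begin{itemize}
\item[(O1)] $\bot\obs a$ for all $a$;
\item[(O2)] if $(a_n)$ is a $\sqsubseteq$-chain and $a_n\obs b$ for all $n$, then $\bigsqcup_na_n\obs b$;
\item[(O3)] if $f(x)\obs g(x)$ for all $x$, then $u\bind f\obs u\bind g$.
\end{itemize}
Let $\ok:\Val\to T1$ be constantly $\eta(*)$. The \emph{contextual preorder} $\le$ is the largest compatible relation such that $M\le N$ implies $\ev M\ok\obs\ev N\ok$ for closed $M,N$. \emph{Contextual equivalence} $\equiv$ is its intersection with its converse.
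\end{definition}

Unless stated otherwise, $\obs$ is the order $\sqsubseteq$ of $T1$. For an inductive relator, $\Gamma(=_1)$ is another observation order, and it gives the contextual preorder of~\cite{DGL}. By~\eqref{eq:generic} and (O3), operations are monotone for every observation order.

\begin{definition}
Fix a set $H$ of maps $(T1)^r\to T1$ that are $\sqsubseteq$-continuous and $\obs$-monotone. The set $\K$ of \emph{tests} is the least set of functions $\Val\to T1$ that contains $\ok$ and is closed under the following constructions:
\begin{itemize}
\item[(T1)] $Y\mapsto\ev{N[Y]}k$, where $k\in\K$ and $N$ has at most one free variable;
\item[(T2)] $Y\mapsto h(k_1(Y),\dots,k_r(Y))$, where $h\in H$ and $k_1,\dots,k_r\in\K$.
\end{itemize}
For closed values, $V\preceq W$ means that $k(V)\obs k(W)$ for all $k\in\K$. For closed terms, $M\preceq N$ means that $\ev Mk\obs\ev Nk$ for all $k\in\K$.
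\end{definition}

The main case is $H=\emptyset$. By~\eqref{eq:ev}, the tests are then exactly the functions $Y\mapsto\ev{N[Y]}\ok$, and we call them \emph{definable}. A larger $H$ is used only in Section~\ref{sec:quantum}.

\section{Truncations and Soundness}

In this section the effect, the order $\obs$ and the set $H$ are arbitrary. The first step is to show that values are compared pointwise.

\begin{lemma}[Extensionality]\label{lem:ext}
Let $V,W\in\Val$. If $VU\preceq WU$ for all $U\in\Val$, then $V\preceq W$.
\end{lemma}
\begin{proof}
Let $L$ and $M$ range over values and terms with at most $z$ free. Call a pair of functions $f,g:\Val\to T1$ \emph{good} if $g\in\K$ and $f(L[V])\obs g(L[W])$ for all $L$. We prove by induction on $n$ that, for all $M$ and all good pairs,
\begin{equation}\label{eq:extclaim}
\ev{M[V]}f_n\obs\ev{M[W]}g .
\end{equation}
The case $n=0$ is (O1). For $n+1$ we consider the shape of $M$.
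\begin{itemize}
\item For $M=\ret L$, the claim is goodness. For an operation or a redex $(\lambda x.B)L$, it follows from~\eqref{eq:ev} and the induction hypothesis.
\item Let $M=M_1\tto x.M_2$. Put
\[f'(Y)=\ev{M_2[V][x:=Y]}f_n,\qquad g'(Y)=\ev{M_2[W][x:=Y]}g .\]
Then $g'\in\K$ by (T1). The induction hypothesis for the terms $M_2[x:=L]$ shows that $(f',g')$ is good. Now apply it to $M_1$ and $(f',g')$.
\item Let $M=zL$, and write $V=\lambda x.B$. Since $z$ is not free in $B$, the induction hypothesis for $M'=B[x:=L]$ gives
\[
\ev{M[V]}f_{n+1}=\ev{M'[V]}f_n\obs\ev{M'[W]}g=\ev{V\,L[W]}g\obs\ev{W\,L[W]}g .
\]
The last step is the assumption of the lemma.
\end{itemize}
It follows by induction on the construction of $k\in\K$ that $(k,k)$ is good. This is immediate for $\ok$ and (T2). For (T1), apply~\eqref{eq:extclaim} to $N[L]$ and use (O2). Taking $L=z$ gives $k(V)\obs k(W)$.
\end{proof}

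\begin{lemma}\label{lem:ctx}
The open extension of $\preceq$ is a precongruence contained in $\le$. If $H=\emptyset$, then $\preceq$ and $\le$ agree on closed terms and values.
\end{lemma}
\begin{proof}
It suffices to check compatibility after a closing substitution. Abstraction is Lemma~\ref{lem:ext}. The cases of $\mathsf{return}$ and of operations follow from~\eqref{eq:ev}. For application, replace one side at a time, using the tests $Y\mapsto\ev{YW}k$ and $Y\mapsto\ev{VY}k$. For sequencing, suppose that $M\preceq M'$ and that $N[Y]\preceq N'[Y]$ for all $Y$. By (T1) and then (O3),
\[
\ev M{Y\mapsto\ev{N[Y]}k}\obs\ev{M'}{Y\mapsto\ev{N[Y]}k}\obs\ev{M'}{Y\mapsto\ev{N'[Y]}k}.
\]
Since $\ok$ is a test, the open extension of $\preceq$ is contained in $\le$.

Conversely, $M\le M'$ implies $(M\tto z.N)\le(M'\tto z.N)$, so $\ev Mk\obs\ev{M'}k$ for every definable $k$. For values, take $M$ and $M'$ to be returns.
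\end{proof}

\begin{definition}
The \emph{truncations} of a possibly open value $V$ are
\[
V\cut0=\lambda x.\Omega,\qquad V\cut(m+1)=\lambda x.\big(Vx\tto y.\,\ret(y\cut m)\big),
\]
where $x$ and $y$ are fresh.
\end{definition}

Truncation commutes with substitution, and for closed $V,U$ we have
\begin{equation}\label{eq:cut}
\ev{(V\cut(m+1))\,U}k=\ev{VU}{Y\mapsto k(Y\cut m)} .
\end{equation}
If $k$ is a test, then so is $Y\mapsto k(Y\cut m)$, by (T1) with $N=\ret(z\cut m)$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $V\in\Val$.
\begin{enumerate}
\item $V\cut m\preceq V$ for all $m$.
\item If $k\in\K$ and $k(V\cut m)\obs b$ for all $m$, then $k(V)\obs b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is proved by induction on $m$, for all $V$ at once, using Lemma~\ref{lem:ext}. The base case is (O1), and the step follows from~\eqref{eq:cut} and (O3).

For part 2, let $\lhd_m$ be the least compatible relation such that $L\lhd_mL'$ implies $L\lhd_mL'\cut j$ for all values $L,L'$ and all $j\ge m$. It is reflexive, and it shrinks as $m$ grows. By induction on derivations, it is closed under substitution of related values. Call a pair $f,g:\Val\to T1$ \emph{$m$-good} if $f(L)\obs g(L')$ whenever $L\lhd_mL'$ are closed. We prove by induction on $n$ that, for all $m$, all $m$-good pairs and all closed terms,
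\begin{equation}\label{eq:appclaim}
M\lhd_{m+2^n}M'\quad\Longrightarrow\quad\ev Mf_n\obs\ev{M'}g .
\end{equation}
The case $n=0$ is (O1). For $n+1$, the terms $M$ and $M'$ have the same outer constructor and related components. Returns and operations are immediate.
\begin{itemize}
\item Let $M=M_1\tto z.M_2$ and $M'=M_1'\tto z.M_2'$. By the induction hypothesis, the functions $Y\mapsto\ev{M_2[Y]}f_n$ and $Y\mapsto\ev{M_2'[Y]}g$ form an $(m+2^n)$-good pair. Apply the induction hypothesis to this pair and to $M_1\lhd_{m+2^n+2^n}M_1'$.
\item Let $M=(\lambda z.B)U$. Then $M'=((\lambda z.B')\cut j_1\cdots\cut j_r)\,U'$, where $r\ge0$, each $j_i\ge m+1$, and $B,U$ are related to $B',U'$. By~\eqref{eq:cut}, $\ev{M'}g=\ev{B'[U']}{g'}$, where
\[g'(Y)=g\big(Y\cut(j_1-1)\cdots\cut(j_r-1)\big).\]
The pair $(f,g')$ is $m$-good because each $j_i-1\ge m$. Apply the induction hypothesis to $B[U]$ and $B'[U']$.
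\end{itemize}
Now fix a construction of the test $k$. Obtain $k^{(n)}$ by replacing each $\ev\cdot\cdot$ in it by $\ev\cdot\cdot_n$. By continuity, the functions $k^{(n)}$ form a chain with least upper bound $k$. By~\eqref{eq:appclaim} and induction on the construction, for each $n$ there is an $m$ such that $(k^{(n)},k)$ is $m$-good. Since $V\lhd_mV\cut m$, we get $k^{(n)}(V)\obs k(V\cut m)\obs b$. Conclude by (O2).
\end{proof}

\begin{definition}
Let $R$ be a relation on $\Val$. A test $k$ is \emph{$R$-monotone} if $V\mathrel RW$ implies $k(V)\obs k(W)$. The relation $R$ is a \emph{test simulation} if $V\mathrel RW$ implies
\[\ev{VU}k\obs\ev{WU}k\qquad\text{for all }U\in\Val\text{ and all $R$-monotone }k\in\K .\]
\end{definition}

A larger $R$ has fewer monotone tests. Test simulations are therefore the post-fixed points of a monotone operator on relations.

\begin{theorem}[Coinduction]\label{thm:main}
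For every effect, the restriction of $\preceq$ to values is the largest test simulation. In particular, for definable tests, the largest test simulation is the contextual preorder on closed values.
\end{theorem}
\begin{proof}
The relation $\preceq$ is a test simulation by Lemma~\ref{lem:ctx}. Let $R$ be any test simulation. We show by induction on $m$ that $V\mathrel RW$ implies $V\cut m\preceq W\cut m$.

For $m=0$ the two values are equal. For $m+1$, let $k\in\K$ and put $k'(Y)=k(Y\cut m)$. This is a test, and it is $R$-monotone by the induction hypothesis. By~\eqref{eq:cut}, for every $U$,
\[
\ev{(V\cut(m+1))U}k=\ev{VU}{k'}\obs\ev{WU}{k'}=\ev{(W\cut(m+1))U}k .
\]
Lemma~\ref{lem:ext} completes the induction.

If $V\mathrel RW$ and $k\in\K$, we thus have $k(V\cut m)\obs k(W\cut m)\obs k(W)$ for all $m$, by the first part of Lemma~\ref{lem:approx}. The second part gives $k(V)\obs k(W)$. The last claim of the theorem follows from Lemma~\ref{lem:ctx}.
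\end{proof}

To use the theorem one need not know which tests are definable. It is enough to check the simulation condition for any class of functions containing the monotone tests. Bisimilarity is one such use.

\begin{corollary}[Soundness]\label{cor:sound}
For every effect, ${\sim}\subseteq{\equiv}$. More generally, with $\obs$ equal to $\sqsubseteq$, we have ${\sim}\subseteq{\preceq}$ for every $H$.
\end{corollary}
\begin{proof}
Since $\sim$ is symmetric and $\sqsubseteq$ is antisymmetric, a $\sim$-monotone test $k$ factors as $k'\circ q_\sim$. Hence $\ev Mk=Tq_\sim\sem M\bind k'$, and so $\sim$ is a test simulation. By Theorem~\ref{thm:main} it is contained in $\preceq$ on values. Every test therefore factors through $q_\sim$, which gives the inclusion on closed terms. Lemma~\ref{lem:ctx} and symmetry give ${\sim}\subseteq{\equiv}$, also for open terms.
\end{proof}

\begin{remark}
Let $\Gamma$ be an inductive relator and take $\Gamma(=_1)$ as $\obs$. By the bind law, every $\Gamma$-simulation is a test simulation. So Theorem~\ref{thm:main} also contains the soundness of $\Gamma$-similarity~\cite{DGL} for algebraic operations.
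\end{remark}

\section{Quantum Store: Congruence without a Relator}\label{sec:quantum}

Fix a finite-dimensional Hilbert space. An element of $\Q X$ is a countably supported family $(u_x)_{x\in X}$ of completely positive maps on its operators, whose sum does not increase the trace. The unit $\eta(x)$ is the identity map at $x$ and zero elsewhere, and
\[(u\bind f)_y=\sum_xf(x)_y\circ u_x .\]
Put $u\sqsubseteq v$ if each $v_x-u_x$ is completely positive. Every element of $\Q\{1,\dots,r\}$ gives an algebraic operation of arity $r$, for example a unitary gate or a measurement. Any signature of such operations makes $\Q$ an effect.

For an operator $0\le E\le I$ on a qubit, let $D_E\in\Q1$ be the map $\varrho\mapsto\tr(E\varrho)\,|0\rangle\langle0|$.

\begin{proposition}\label{prop:norel}
Let $\Gamma$ be an inductive relator for the monad $\Q$ of one qubit. Then $\Gamma(=_1)$ relates $\frac14D_I$ and $\frac3{16}D_I$ in both directions. Thus $\Gamma$ identifies computations that terminate with different probabilities.
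\end{proposition}
\begin{proof}
First, $s\sqsubseteq s'$ implies $s\mathrel{\Gamma(=_1)}s'$. To see this, apply the bind law to the element $(s,s'-s)\in\Q\{0,1\}$ on both sides, with the continuations $(\eta(*),\bot)$ and $(\eta(*),\eta(*))$. This gives one direction of the proposition.

For the other, let $\mathsf X,\mathsf Z$ be the Pauli matrices, with eigenvectors $|\pm\rangle$ and $|0\rangle,|1\rangle$ respectively. Define $u\in\Q\{0,1\}$ and $v\in\Q\{+,-\}$ by
\[u_x(\varrho)=\tfrac12\tr(\varrho)\,|x\rangle\langle x|,\qquad v_y(\varrho)=\tfrac12\tr(\varrho)\,|y\rangle\langle y| .\]
They have the same image in $\Q1$. By the inverse image law, they are related by $\Gamma$ of the total relation. Put
\[
f(0)=D_{(I+\mathsf Z)/8},\qquad f(1)=D_{(I-\mathsf Z)/8},\qquad g(\pm)=D_{5I/16\,\mp\,\mathsf X/8}.
\]
Each of the four operators $3I/16\pm\mathsf X/8\pm\mathsf Z/8$ has least eigenvalue $3/16-\sqrt2/8>0$. Hence $f(x)\sqsubseteq g(y)$ for all $x,y$. The bind law now relates $u\bind f=\frac14D_I$ to $v\bind g=\frac3{16}D_I$.
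\end{proof}

Corollary~\ref{cor:sound} applies to $\Q$ all the same. With a larger class of tests it gives more.

\begin{theorem}\label{thm:quantum}
For $\Q$, with any signature of algebraic operations, $\sim$ is a congruence.
\end{theorem}
\begin{proof}
Let $H$ consist of all continuous maps $(\Q1)^r\to\Q1$, and let $\simeq$ be the intersection of $\preceq$ with its converse. It is a congruence by Lemma~\ref{lem:ctx}, and it contains $\sim$ by Corollary~\ref{cor:sound}. It suffices to show that $M\simeq N$ implies $Tq_\simeq\sem M=Tq_\simeq\sem N$. For then $\simeq$ is a bisimulation, and it equals $\sim$ on values and on terms.

Consider the functions $r:\Val\to[0,1]$ of the form $Y\mapsto\tr(E\,k(Y)(\varrho))$, where $k\in\K$, $\varrho$ is a density operator and $0\le E\le I$. They are constant on $\simeq$-classes and they separate these classes. If $p$ is a finite product of them, then $Y\mapsto p(Y)\cdot\mathrm{id}$ is a test by (T2). Therefore
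\[\sum_Yp(Y)\sem M_Y=\sum_Yp(Y)\sem N_Y .\]
By linearity, this holds for every real polynomial $p$ in these functions.

Fix $Y_0\in\Val$. Enumerate as $Y_1,Y_2,\dots$ the values in the two supports that are not equivalent to $Y_0$, and choose $r_i$ with $r_i(Y_i)\ne r_i(Y_0)$. The polynomials
\[p_n=\prod_{i\le n}\big(1-(r_i-r_i(Y_0))^2\big)^n\]
take values in $[0,1]$, equal $1$ on the class of $Y_0$, and tend to $0$ at each $Y_i$. Both sums converge absolutely. By dominated convergence, $\sem M$ and $\sem N$ give the same weight to the class of $Y_0$.
\end{proof}

\section{A Bisimilarity That Is Not a Congruence}

The example rests on two monotone functions that agree on equal arguments, provided that a further argument is large enough. A pair of recursive equations built from them nevertheless has a least solution with two different components. We turn the two functions into two bisimilar programs, and the recursion into a context. The main work is to ensure that no argument supplied to these programs can make the further argument too small while the difference between them is visible.

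\subsection{The Effect}

Let $B=\{\bot,a_0,a_1,a_2,c_1,c_2,\top\}$. The element $\bot$ is least, $a_i<c_j<\top$ for $i,j\in\{1,2\}$, and there are no other strict comparisons. In particular, $a_0$ is maximal. We put $c_0=a_0$, and read these indices modulo $3$. Define a monotone map $z\mapsto\overline z$ on $B$ by
\[
\overline\bot=\overline{a_1}=\overline{a_2}=\bot,\qquad\overline{c_1}=c_1,\qquad\overline{c_2}=c_2,\qquad\overline{a_0}=\overline\top=\top .
\]
Let $t_0:B^5\to B$ be constantly $a_0$. For $\tau\in\{1,2\}$, let
\[
t_\tau(y_0,y_1,y_2;z_0,z_1)=e\vee\overline{z_0}\vee\overline{z_1},\qquad
e=\begin{cases}
\top&\text{if $y_i\not\le c_i$ for some $i$,}\\
c_\tau&\text{otherwise, if $\bot\ne y_1\ne y_2\ne\bot$,}\\
a_\tau&\text{otherwise.}
\end{cases}
\]
These joins exist, because $\overline{z_0}$ and $\overline{z_1}$ lie in $\{\bot,c_1,c_2,\top\}$ and $e\ne a_0$.

\begin{lemma}\label{lem:t}
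For all $\tau\in\{0,1,2\}$:
\begin{enumerate}
\item $t_\tau$ is monotone, and its values are at least $a_\tau$.
\item $t_\tau(a_0,a_1,a_2;\bot,\bot)=c_\tau=t_\tau(c_0,c_1,c_2;c_\tau,c_\tau)$.
\item If two of $y_0,y_1,y_2$ are equal and $\overline{z_0}\vee\overline{z_1}\ne\bot$, then $t_1(\vec y;\vec z)=t_2(\vec y;\vec z)$.
\item If $t_\tau(\vec y;\vec z)=a_i$, then $i=\tau$. If moreover $\tau\ne0$ and no $y_j$ is $\bot$, then $y_0=a_0$ and $y_1=y_2\in\{a_1,a_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The common lower bounds of $c_1$ and $c_2$ are $\bot$ and the atoms $a_1,a_2$. So, below $(c_0,c_1,c_2)$, the condition $\bot\ne y_1\ne y_2\ne\bot$ is upward closed. This gives part 1. Parts 2 and 4 are read off the definition.

For part 3, both sides are $\top$ unless $y_i\le c_i$ for all $i$. In that case, if $y_0$ equals $y_1$ or $y_2$, their common value is $\bot$. So whichever two are equal, $e=a_\tau$, and this is absorbed by $\overline{z_0}\vee\overline{z_1}$.
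\end{proof}

Let $\A=B\times B\times\{0<1<2\}\times\{\bot,0,1\}$, where the last factor is flat. The components of $\alpha\in\A$ are written $\alpha^0$, $\alpha^1$, the \emph{depth} $d(\alpha)$, and the \emph{flag} $\fl(\alpha)$. We use seven monotone operations on $\A$.
\begin{itemize}
\item The constants are $\kappa=(\top,\top,2,\bot)$ and $\gamma=(\bot,\bot,0,1)$.
\item $\theta(\alpha)$ is $\kappa$ if $d(\alpha)=2$, and $\bot$ otherwise.
\item $\delta(\alpha,\beta)$ is $\alpha$ with its flag replaced by that of $\beta$.
\item For $\ell\in\{0,1,2\}$, the element $\sigma_\ell(\alpha_0,\alpha_1,\alpha_2,\mu_0,\mu_1,\varphi,\chi,\psi)$ is $\bot$ if one of $\varphi,\chi,\psi$ has flag $\bot$. Otherwise it has flag $\bot$ and depth $\min(2,1+\min_jd(\alpha_j))$. Call the application \emph{active} if, in addition, $\fl(\chi)=1$ and $\fl(\psi)=0$. For $m\in\{0,1\}$, the $m$-th $B$-component is
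\[
t_{\ell+\fl(\varphi)}\big(\alpha^m_{-m},\,\alpha^m_{1-m},\,\alpha^m_{2-m};\ \mu_0^0,\,\mu_1^1\big)
\]
if the application is active, and $\top$ if it is not. Subscripts of $t$ and $\alpha$ are taken modulo $3$.
\end{itemize}
Let $TX$ be the set of $\omega$-continuous maps $\A^X\to\A$, ordered pointwise, with
\[\eta(x)(k)=k(x),\qquad(u\bind f)(k)=u\big(x\mapsto f(x)(k)\big).\]
The seven operations act pointwise. This is an effect, and $TX$ is finite when $X$ is.

For the rest of this section, $k$ ranges over functions $\Val\to\A$. We write $\ev Mk$ for $\sem M(k)$, and similarly for approximants. The equations~\eqref{eq:ev} still hold. For an equivalence $R$, we have $Tq_R\sem M=Tq_R\sem N$ exactly when $\ev Mk=\ev Nk$ for all $k$ that are constant on $R$-classes.

\subsection{What Arguments Can Do}

Define the values
\[
\zero=\lambda x.\Omega,\qquad\one=\lambda x.\kappa,\qquad\tg Y=\lambda x.\,\theta(Y\zero\tto y.\gamma).
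\]
For $m\in\{0,1\}$, we write $\mathbf m$ for $\zero$ or $\one$ accordingly. We also write $\gamma$ for the constant function $\Val\to\A$ with that value. The \emph{bit} $b(Y)$ of a closed value is $1$ if $\ev{Y\zero}\gamma$ has depth $2$, and $0$ otherwise. Put
\[k_0(Y)=(\bot,\bot,0,b(Y)).\]
Call $Y$ a \emph{tag} if $\ev{YU}k$ equals $\kappa$ for all $U,k$, or equals $\bot$ for all $U,k$. Its bit is then $1$ or $0$ respectively. The values $\zero$, $\one$ and $\tg Y$ are tags, with $b(\mathbf m)=m$ and $b(\tg Y)=b(Y)$.

\begin{lemma}\label{lem:inv}
Let $\rho\subseteq\A^2$ contain $(\bot,\bot)$ and be closed under the seven operations.
\begin{enumerate}
\item If $k(Y)\mathrel\rho k'(Y)$ for all $Y$, then $\ev Mk\mathrel\rho\ev M{k'}$ for all closed $M$.
\item Suppose that $\bot\mathrel\rho\kappa$, and that $k(L[\zero])\mathrel\rho k'(L[\one])$ for all values $L$ with at most $z$ free. Then $\ev{M[\zero]}k\mathrel\rho\ev{M[\one]}{k'}$ for all $M$ with at most $z$ free.
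\end{enumerate}
\end{lemma}
\begin{proof}
Prove the statements for the $n$-th approximants, by induction on $n$ using~\eqref{eq:ev}. In the sequencing case, the induction hypothesis shows that the two new continuations satisfy the assumption again. In part 2, the case $M=zL$ gives the pair $(\bot,\bot)$ or $(\bot,\kappa)$. Since $\A$ is finite, the chains of approximants are eventually constant.
\end{proof}

\begin{lemma}\label{lem:large}
If $b(U)=1$, then $\overline{\ev{U\zero}{k_0}^0}\vee\overline{\ev{U\one}{k_0}^1}\ne\bot$.
\end{lemma}
\begin{proof}
Relate two elements of $\A$ if they have the same depth and their flags are both $\bot$ or both different from $\bot$. This relation is closed under the operations. By the first part of Lemma~\ref{lem:inv}, $\ev{U\zero}{k_0}$ has the same depth as $\ev{U\zero}\gamma$, namely $2$.

Next, let $\alpha\mathrel\rho\beta$ mean that:
\begin{itemize}
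\item[(a)] if $\fl(\alpha)\ne\bot$, then $\fl(\beta)\ne\bot$ and $\fl(\alpha)\le\fl(\beta)$ as numbers;
\item[(b)] $d(\alpha)\le d(\beta)$;
\item[(c)] if $d(\alpha)\ge1$, then $\alpha^0,\beta^1\ne\bot$, and $(\alpha^0,\beta^1)$ is not of the form $(a_i,a_{i-1})$;
\item[(d)] if $d(\alpha)=2$, then $\alpha^0$ and $\beta^1$ are not both in $\{a_1,a_2\}$.
\end{itemize}
This relation contains $(\kappa,\kappa)$, $(\gamma,\gamma)$ and all pairs $(\bot,\beta)$. It is closed under $\theta$ by (b). It is closed under $\delta$, since (a) concerns only flags and the other conditions ignore them.

Apply $\sigma_\ell$ to eight related pairs, the first three being $(\alpha_j,\beta_j)$, and call the results $\alpha$ and $\beta$. We may assume $\alpha\ne\bot$. By (a), the three relevant flags then differ from $\bot$ on both sides. Conditions (a) and (b) for $(\alpha,\beta)$ follow, and $\alpha^0,\beta^1\ne\bot$. If $(\alpha^0,\beta^1)=(a_i,a_{i'})$, then both applications are active. By Lemma~\ref{lem:t}(4) and by (a) for the sixth arguments, $i'$ is $i$ or $i+1$. This proves (c).

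Suppose that (d) fails. Then each $\alpha_j$ has depth at least $1$, so each pair $(\alpha_j^0,\beta_j^1)$ is constrained by (c). Lemma~\ref{lem:t}(4), applied on both sides, gives
\[
\alpha_0^0=a_0,\quad\alpha_1^0=\alpha_2^0\in\{a_1,a_2\},\qquad\qquad
\beta_2^1=a_0,\quad\beta_0^1=\beta_1^1\in\{a_1,a_2\}.
\]
Condition (c) for $j=0$ forces $\beta_0^1=a_1$, and for $j=2$ it forces $\alpha_2^0=a_2$. Then $(\alpha_1^0,\beta_1^1)=(a_2,a_1)$, which violates (c). So $\rho$ is closed under all the operations.

Apply the second part of Lemma~\ref{lem:inv} to the term $L\zero$, with $k=k'=\gamma$. By (b), $b(L[\zero])\le b(L[\one])$, so $k_0(L[\zero])\mathrel\rho k_0(L[\one])$ for all $L$. Apply it again to the term $Uz$, with $k=k'=k_0$. This gives $\ev{U\zero}{k_0}\mathrel\rho\ev{U\one}{k_0}$. The left side has depth $2$, so (c) and (d) yield the claim.
\end{proof}

\subsection{The Programs}

For $\ell\in\{0,1,2\}$, define values $S_\ell(p)$ and $S'_\ell(p,q)$ by mutual recursion, so that
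\[\sem{S_\ell(P)\,Q}=\eta\big(S'_\ell(P,\tg Q)\big)\]
for closed $P,Q$, and
\begin{align*}
S'_\ell(p,q)=\lambda u.\ \sigma_\ell\big(&\ret S_0(q),\ \ret S_1(q),\ \ret S_2(q),\\
&u\zero\tto y.\,\ret\tg y,\ \ u\one\tto y.\,\ret\tg y,\\
&\ret p,\ \ret\tg u,\ \ret\zero\big).
\end{align*}
The recursion is encoded by self-application. Explicitly, with curried application, $S_\ell(p)=\lambda q.\,G_\ell G_0G_1G_2\,p\,q$. Here $G_\ell$ is $\lambda g_0g_1g_2\,p\,q.\,\ret S'_\ell(p,\tg q)$, with $g_j$ in place of each $G_j$ in its body.

A \emph{state} is a value $S_\ell(P)$ where $P$ is a tag. Its \emph{type} is $\ell+b(P)$ modulo $3$. Let $V=S_0(\one)$ and $W=S_1(\one)$, which have types $1$ and $2$.

\begin{lemma}\label{lem:bis}
$V\sim W$.
\end{lemma}
\begin{proof}
Let $R$ be the equivalence generated by the following pairs, where $P,Q$ are tags:
\begin{itemize}
\item any two tags with the same bit;
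\item $S_\ell(P)$ and $S_{\ell'}(P)$, if these states have types $1$ and $2$;
\item $S'_\ell(P,Q)$ and $S'_{\ell'}(P,Q)$, under the same condition on $\ell,\ell',P$.
\end{itemize}
It suffices to check that each generating pair gives the same result for every argument $U$ and every $k$ constant on $R$-classes. This is immediate for the first two kinds. For the third, the results are $\sigma_\ell$ and $\sigma_{\ell'}$ applied to the same arguments:
\[
\alpha_j=k(S_j(Q)),\quad\mu_m=\ev{U\mathbf m}{Y\mapsto k(\tg Y)},\quad
\varphi=k(P),\quad\chi=k(\tg U),\quad\psi=k(\zero).
\]
The results can differ only if the applications are active. In that case $k(\tg U)\ne k(\zero)$, so $b(U)=1$. It follows that $k$ gives every tag $Y$ the flag $b(Y)$.

Hence $k(\tg Y)\ge k_0(Y)$ for all $Y$. By Lemma~\ref{lem:large} and monotonicity, $\overline{\mu_0^0}\vee\overline{\mu_1^1}\ne\bot$. Two of the states $S_j(Q)$ have types $1$ and $2$, so two of the $\alpha_j$ are equal. Finally, $\fl(\varphi)=b(P)$, so the two applications use $t_1$ and $t_2$. They agree by Lemma~\ref{lem:t}(3).
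\end{proof}

For the context, define by recursion
\[
\Run(z,q)=zq\tto s.\ \ s\,(\lambda q'.\Run(z,q'))\tto z'.\ \ \delta\big(\Run(z',q),\ \ret z'\big).
\]
Formally, $\Run(z,q)$ is $GGzq$, where $G$ abstracts the right-hand side over $g,z,q$ and uses $gg$ for the recursive calls. Call $k$ \emph{standard} if $\fl(k(Y))=b(Y)$ for all $Y$.

\begin{lemma}\label{lem:run}
If $Z$ is a state of type $\tau$, $k$ is standard and $m\in\{0,1\}$, then $\ev{\Run(Z,\mathbf m)}k^m=c_\tau$.
\end{lemma}
\begin{proof}
Let $Z=S_\ell(P)$, and put $Z_j=S_j(\tg{\mathbf m})$ and $U_Z=\lambda q'.\Run(Z,q')$. For an arbitrary $k$, put
\[k'(Y)=\delta\big(\ev{\Run(Y,\mathbf m)}k,\,k(Y)\big),\qquad k''(Y)=k'(\tg Y).\]
By~\eqref{eq:ev},
\begin{equation}\label{eq:run}
\begin{aligned}
\ev{\Run(Z,\mathbf m)}k=\sigma_\ell\big(&k'(Z_0),\,k'(Z_1),\,k'(Z_2),\ \ev{\Run(Z,\zero)}{k''},\ \ev{\Run(Z,\one)}{k''},\\
&k'(P),\,k'(\tg{U_Z}),\,k'(\zero)\big).
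\end{aligned}
\end{equation}
The function $k'$ has the same flags as $k$. For $k=\gamma$, equation~\eqref{eq:run} shows that the depth is at least $1$ for every state. A second use shows that it is $2$. Hence $b(U_Z)=1$.

Now let $k$ be standard. Then so are $k'$ and $k''$, and the application in~\eqref{eq:run} is active. Write $x(Z,m,k)$ for the component in the statement. We obtain
\begin{equation}\label{eq:x}
x(Z,m,k)=t_\tau\big(x(Z_{-m},m,k),\,x(Z_{1-m},m,k),\,x(Z_{2-m},m,k);\ x(Z,0,k''),\,x(Z,1,k'')\big),
\end{equation}
where $Z_{i-m}$ has type $i$. By Lemma~\ref{lem:t}(1), $x(Z,m,k)\ge a_\tau$ for all states. Substituting this in~\eqref{eq:x} and using Lemma~\ref{lem:t}(2) gives $x(Z,m,k)\ge c_\tau$.

For the upper bound, we show by induction on $n$ that $\ev{\Run(Z,\mathbf m)}k_n^m\le c_\tau$ for all $Z$, $m$ and standard $k$. Recursive calls are evaluated at a smaller index. So the $(n+1)$-th approximant is below the right-hand side of~\eqref{eq:run} with every occurrence of $\Run$, including those in $k'$ and $k''$, evaluated at index $n$. The modified $k'$ and $k''$ are still standard. The induction hypothesis then bounds the $m$-th component by $t_\tau(c_0,c_1,c_2;c_\tau,c_\tau)=c_\tau$.
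\end{proof}

\begin{theorem}\label{thm:counter}
There is an effect with a finite signature, whose monad preserves finite sets, for which applicative bisimilarity is not a congruence. More precisely, there are closed values $V,W,F$ with $V\sim W$ and $FV\not\sim FW$.
\end{theorem}
\begin{proof}
Take the effect and the values $V,W$ above, and let $F=\lambda z.\Run(z,\one)$. We have $V\sim W$ by Lemma~\ref{lem:bis}. Bisimilar values have the same bit, because the function $\gamma$ is constant. So $k_0$ is constant on $\sim$-classes. It is also standard, and Lemma~\ref{lem:run} gives
\[\ev{FV}{k_0}^1=c_1\ne c_2=\ev{FW}{k_0}^1 .\qedhere\]
\end{proof}

By Corollary~\ref{cor:sound}, $FV$ and $FW$ are nonetheless contextually equivalent. No context can implement $k_0$: we have $\zero\le\one$, whereas $k_0(\zero)$ and $k_0(\one)$ are incomparable.

\section{Related Work}

The closest work is~\cite{DGL}, from which the calculus, its semantics and the question of the limits of correctness are taken. Simpson and Voorneveld~\cite{SV} prove that bisimilarity is a congruence for algebraic effects described by Scott-open, decomposable modalities. Howe's method has been extended to distances~\cite{Gav} and to abstract rule formats~\cite{HL,UTGMS}, and relators have been extended to parametrised monads~\cite{DG}. Goncharov et al.~\cite{GHNSW} study which functors have an identity-preserving lax extension. The obstruction in Proposition~\ref{prop:norel} is of a different kind, since it uses the bind law and the order.

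The ingredients of our soundness proof have well-known ancestors. The induction in Lemma~\ref{lem:ext} follows the context lemma of Mason and Talcott~\cite{MT}. A context lemma for typed calculi with generic effects is due to Johann, Simpson and Voigtl\"ander~\cite{JSV}. Truncations are a one-sided version of the syntactic projections of Mason, Smith and Talcott~\cite{MST} and of Birkedal and Harper~\cite{BH}. Pitts~\cite{Pitts94} derived coinduction principles for recursively defined domains, and he gave a proof without Howe's method for the pure lazy calculus~\cite{Pitts97}. Lifting a relation through its monotone tests is the idea behind $\top\top$-lifting and codensity lifting~\cite{KSU}. What we add is that these ideas together remove the relator hypothesis altogether. We know of no earlier soundness theorem for arbitrary continuous monads, and of no earlier algebraic effect whose applicative bisimilarity is sound without being a congruence.

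Dal Lago and Rioli~\cite{DR} prove congruence for a linear quantum $\lambda$-calculus, using probabilistic bisimulation. Ceragioli et al.~\cite{CDLT} show that coupling-based and quotient-based bisimilarity differ for first-order systems with quantum weights. The use of products of tests in Theorem~\ref{thm:quantum} adapts the idea behind testing characterisations of probabilistic bisimilarity~\cite{BMOW,CD}.

\section{Conclusion}

Applicative bisimilarity is sound for every algebraic effect given by a continuous monad on sets, and restricting simulations to definable tests makes the method complete as well. The known failures of soundness for local state and dynamically created exceptions~\cite{KLS} concern languages outside this setting. Congruence is a separate matter. It can hold when no suitable relator exists, as for quantum store, and it can fail for a finite effect.

We have not characterised the effects for which bisimilarity is a congruence. Our counterexample is built for the purpose, and it would be interesting to find one among effects used in programming. We have also left aside non-algebraic operations and monads whose bind is not continuous, such as those for must-testing with countable nondeterminism.

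\end{document}
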